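\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CZ}{\mathbf C}
\newcommand{\PZ}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\gW}{\mathfrak W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of Functional Relations and Degeneracy of\\[2mm]
$\tau^{(2)}$-eigenvalues in the Non-superintegrable\\[2mm] Chiral Potts Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
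\end{center}

\begin{abstract}
We prove that the functional relations of Baxter, Bazhanov and Perk determine the whole spectrum of the homogeneous $N$-state chiral Potts model. This holds for every $N\ge2$, every size $L\ge2$, and every non-superintegrable vertical rapidity with finite non-zero coordinates. Each solution with the prescribed poles and boundary values is an eigenvalue of the transfer matrix, and its eigenvector is unique up to a scalar. In a fixed charge sector, each $\tau^{(2)}$-eigenspace has dimension exactly $2^c$, where $c$ counts complete strings located at $L-1$ explicit points. For given $N$, $L$ and modulus, $\tau^{(2)}$-degeneracy occurs at only finitely many points of the rapidity curve.
\end{abstract}

\noindent{\it MSC}: 14H70, 82B23\\
{\it Key words}: Chiral Potts model, fusion relations, $\tau^{(2)}T$ relation, completeness, separation of variables.

\section{Introduction}

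The aim of this article is to decide which solutions of the functional relations of the chiral Potts model are eigenvalues, and how many eigenvectors each of them has. The rapidities of the $N$-state model \cite{BPA} lie on the irreducible curve
\begin{equation}\label{W}
\gW:\quad kx^N=1-k'\mu^{-N},\qquad ky^N=1-k'\mu^N\qquad(k^2+k'^2=1,\ k'\ne0,\pm1).
\end{equation}
The variables $t=xy$ and $\la=\mu^N$ map $\gW$ to the hyperelliptic curve of genus $N-1$,
\begin{equation}\label{Wk}
W_{k'}:\quad t^N=s(\la):=\frac{(1-k'\la)(1-k'\la^{-1})}{k^2}.
\end{equation}
For a vertical rapidity $p$, the transfer matrices $T(q)$ are tied to the $\tau^{(2)}$-matrix by the relations of \cite{BS,BBP}. Roan \cite{R04} asked how much these relations determine. He recovered the constraint \eqref{W} from the fusion relation of a single site and reduced the $\tau^{(2)}T$ relation to $W_{k'}$. From this he argued that $\tau^{(2)}$-eigenvalues are at least doubly degenerate at the superintegrable point.

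We show that the same relations determine the spectrum for every size $L\geq2$. Call $p$ \emph{superintegrable} if $\la_p^2=1$. Let $\gW^\circ$ be the set of non-superintegrable points whose coordinates $x_p,y_p,\mu_p$ are finite and non-zero. For every $p\in\gW^\circ$ we prove the following.
\begin{itemize}
\item The eigenvalues of $T(q)$ are exactly the solutions of the $\tau^{(2)}T$ and $T\widehat T$ relations with prescribed poles and boundary values (Theorem \ref{thm:complete}).
\item Every joint eigenspace of the $T(q)$ has dimension one (Theorem \ref{thm:simple}).
\item Every $\tau^{(2)}$-eigenspace of fixed charge has dimension $2^c$, where $c$ is read off from the eigenvalue (Theorem \ref{thm:deg}). For all but finitely many $p$, every $c$ is zero (Theorem \ref{thm:generic}).
\end{itemize}

The functional relations were used to calculate eigenvalues in \cite{B90,MR,R08}. They are derived as necessary conditions, so they leave open whether a given solution occurs, as stressed in \cite{DKM}. The closest earlier results use Sklyanin's separation of variables \cite{Sk}. Von Gehlen, Iorgov, Pakuliak and Shadura \cite{GIPS} separated the variables of the $\tau^{(2)}$-model, showed that the fusion relation makes the separated equations solvable, and solved them for $N=2$. Grosjean and Niccoli \cite{GN} proved simplicity of the spectrum for odd $N$ and generic inhomogeneous chains, and completeness for self-adjoint inhomogeneous chiral Potts chains. Their proof of simplicity starts from the condition that the diagonal entries of the averaged monodromy matrix differ at the zeros of its upper right entry. For the homogeneous chain this fails at every such zero (Sec.~3), and $\tau^{(2)}$ can indeed be degenerate. Li, Liu and Batchelor \cite{LLB} recently obtained the full energy spectrum of the periodic Baxter--Fendley chain, a limit of the $\tau^{(2)}$-model, from its fusion relation. For the superintegrable case, which we do not treat, see \cite{R05,ND}.

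Sec.~2 states the known relations that we use. In Sec.~3 we give the form of Roan's characterization of $\gW$ that covers all sizes, and locate the zeros just mentioned. In Sec.~4 we classify the solutions of the functional relations that share a $\tau^{(2)}$-eigenvalue. Sec.~5 sets up separation of variables, including the case of nilpotent variables. Completeness is proved in Sec.~6 and the multiplicities are found in Sec.~7. Sec.~8 comments on the scope of the results.

\medskip\noindent{\bf Notations.} We take $N\ge2$ and $\om=e^{2\pi{\rm i}/N}$, and $L\ge2$ except in Proposition \ref{prop:curve}. Coordinates without a subscript belong to the variable rapidity $q$, and $s=t^N$. On $\CZ^N$ we put $X|n\rangle=|n+1\rangle$ and $Z|n\rangle=\om^n|n\rangle$ for $n\in\ZZ_N$. On $\cV=(\CZ^N)^{\otimes L}$, the letter $X$ means $X_1\cdots X_L$, and $S$ is the translation by one site. For $\chi^N=1$, the charge sector $\cV_\chi$ is the eigenspace $X=\chi$. Eigenvalues and eigenspaces of a commuting family are always joint ones.

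\section{Transfer Matrices and Functional Relations}

We follow the conventions of \cite{BBP,R04}. Put
\[
G(t)=\frac1{y_p^2}\begin{pmatrix}y_p^2-\om t\mu_p^2X&(y_p-\om x_p\mu_p^2X)Z\\ -\om t(y_p-x_p\mu_p^2X)Z^{-1}&-\om t+\om x_p^2\mu_p^2X\end{pmatrix},\qquad
G_1(t)\cdots G_L(t)=\begin{pmatrix}A(t)&B(t)\\C(t)&D(t)\end{pmatrix}.
\]
Our $G(t)$ is $G(\om t)$ of \cite{R04}. Define $\tau^{(2)}=A+D$, and
\[
z(t)=\Big(\frac{\om\mu_p^2(t_p-t)^2}{y_p^4}\Big)^L,\qquad
\alpha_1(\la)=\frac{k'(1-\la_p\la)^2}{\la(1-k'\la_p)^2},\qquad\alpha=\alpha_1^L .
\]
Each of $A,B,C,D,\tau^{(2)}$ is a commuting family. The operator $X$ commutes with $A$ and $D$, while $BX=\om XB$. The Yang--Baxter relation and the quantum determinant give
\begin{align}
\om(t-t')A(t')B(t)&=(\om t-t')B(t)A(t')-(\om-1)t'B(t')A(t),\label{AB}\\
\om(t-t')D(t')B(t)&=(t-\om t')B(t)D(t')+(\om-1)t'B(t')D(t),\label{DB}\\
z(\om t)X&=A(\om t)D(t)-B(\om t)C(t).\label{qdet}
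\end{align}
We have $\deg B\le L-1$, $A(0)=1$ and $D(0)=z(0)X$. The coefficients of $t^L$ in $A$ and $D$ are $a_\infty X$ and $d_\infty$, where $a_\infty=(-\om\mu_p^2/y_p^2)^L$ and $d_\infty=(-\om/y_p^2)^L$. We call a polynomial $\Lambda(t)$ of degree at most $L$ \emph{admissible} for $\chi$ if its constant term is $1+\chi z(0)$ and its coefficient of $t^L$ is $\chi a_\infty+d_\infty$. Every eigenvalue of $\tau^{(2)}$ on $\cV_\chi$ is admissible.

Starting from $\tau^{(0)}=0$ and $\tau^{(1)}=1$, define
\begin{equation}\label{rec}
\tau^{(j+1)}(t)=\tau^{(j)}(t)\tau^{(2)}(\om^{j-1}t)-z(\om^{j-1}t)X\tau^{(j-1)}(t).
\end{equation}
For $p\in\gW$ and $(t,\la)\in W_{k'}$ one has the \emph{fusion relation} \cite[(4.27)]{BBP}
\begin{equation}\label{fus}
\tau^{(N+1)}(t)-z(t)X\tau^{(N-1)}(\om t)=\alpha(\la)+\alpha(\la^{-1}).
\end{equation}
Replacing $\tau^{(2)},X$ by $\Lambda,\chi$ in \eqref{rec} defines polynomials $\Lambda^{(j)}$, and turns \eqref{fus} into an equation for $\Lambda$.

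For $p,q\in\gW$, the Boltzmann weights and the transfer matrix are
\[
W_q(n)=\Big(\frac{\mu_p}{\mu}\Big)^n\prod_{j=1}^n\frac{y-\om^jx_p}{y_p-\om^jx},\qquad
\overline W_q(n)=(\mu_p\mu)^n\prod_{j=1}^n\frac{\om x_p-\om^jx}{y-\om^jy_p},
\]
\[
T(q)_{n,n'}=\prod_{l=1}^L\overline W_q(n_l-n'_l)\,W_q(n_l-n'_{l+1})\qquad(n'_{L+1}=n'_1).
\]
The $T(q)$ commute with each other and with $X,S,\tau^{(2)}$, and $T(p)=1$. They depend only on the point $(x,y)$ of the smooth curve
\[
\cC:\quad x^N+y^N=k(1+x^Ny^N)\quad\text{in }\PZ^1\times\PZ^1 .
\]
This curve has the automorphisms $U(x,y)=(\om x,y)$, $M(x,y)=(\om x,\om^{-1}y)$ and $\sigma(x,y)=(y,x)$. We use the following relations of \cite{BBP}, all restated in \cite{R04}:
\begin{align}
T(Mq)&=\eta(q)X^{-1}T(q),\label{TM}\\
\tau^{(2)}(t)T(Uq)&=\varphi(q)T(q)+z(\om t)\varphi(Uq)^{-1}XT(U^2q),\label{tT}\\
\kappa(q)T(q)T(\sigma q)S&=\tau^{(N)}(t).\label{TT}
\end{align}
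Here \eqref{tT} is the $\tau^{(2)}T$ relation, \eqref{TT} is the $T\widehat T$ relation, and
\begin{gather*}
\eta=\Big(\frac{(y_p-\om x)(y_p-\om^{-1}y)}{\mu_p^2(\om x_p-y)(x_p-x)}\Big)^L,\qquad
\varphi=\varphi_1^L,\quad\varphi_1=\frac{(y_p-\om x)(t_p-t)}{y_p^2(x_p-x)},\\
\kappa=\Big(\frac1{Ny_p^{2N-2}}\prod_{j=1}^{N-1}(y_p-\om^jx)(y_p-\om^jy)\Big)^L .
\end{gather*}

The gauge transformation by which \eqref{tT} is proved in \cite{BS,BBP} also yields a first-order relation. It will control the eigenvectors.

\begin{lemma}\label{lem:first}
For $p,q\in\gW$,
\begin{equation}\label{first}
A(t)T(Uq)-\om x\,B(t)T(Uq)Z_1^{-1}=\varphi(q)T(q).
\end{equation}
\end{lemma}
\begin{proof}
Put $v_\beta=(1,-\om^{1-\beta}x)^{\rm t}$, $g_q(n)=\overline W_q(n-\beta)W_q(n-\beta')$ and $g=g_{Uq}$. Then
\[
y_p^2\big(G(t)v_{\beta'}g\big)(n)=(y_p-\om^{n+1-\beta'}x)g(n)\binom{y_p}{-\om^{1-n}t}
-\om\mu_p^2x(y-\om^{n-\beta'}x_p)g(n-1)\binom{1}{-\om^{1-n}x_p}.
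\]
On substituting the ratio $g(n-1)/g(n)$, the right side becomes
\[
\frac{(t_p-t)(y_p-\om^{n+1-\beta'}x)}{x_p-\om^{n-\beta}x}\,g(n)\,v_\beta=y_p^2\varphi_1(q)\,g_q(n)\,v_\beta .
\]
Apply this at site $l$ with $(\beta,\beta')=(n'_l,n'_{l+1})$, for $l=L,\dots,1$. The first auxiliary component of the result is \eqref{first} applied to $|n'\rangle$.
\end{proof}

\section{Averaged Monodromy Matrix and the Rapidity Curve}

The average of an entry $O(t)$ of the monodromy matrix is $\prod_{j=0}^{N-1}O(\om^jt)$. The averages of $A,B,C,D$ are scalars, and they are the entries of $\cG(s)^L$, where
\[
\cG(s)=\frac1{y_p^{2N}}\begin{pmatrix}y_p^{2N}-\la_p^2s&y_p^N-\la_p^2x_p^N\\-s(y_p^N-\la_p^2x_p^N)&\la_p^2x_p^{2N}-s\end{pmatrix};
\]
see \cite{Ta} and \cite[Proposition 2.2]{R06}. Moreover, the left side of \eqref{fus} equals $\operatorname{tr}\cG(s)^L$ \cite{B04,R06}. Both facts hold whether or not $p\in\gW$. They give the following form of \cite[Theorem 1]{R04}.

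\begin{proposition}\label{prop:curve}
Let $x_p,y_p,\mu_p\in\CZ^*$ with $k'\la_p\ne1$. The relation \eqref{fus} holds for all $L\geq1$ if and only if it holds for $L=1,2$. This happens if and only if
\[
ky_p^N=\epsilon(1-k'\la_p),\qquad kx_p^N=\epsilon^{-1}(1-k'\la_p^{-1})
\]
with $\epsilon^2=1$ or $\epsilon^2=\la_p^2=-1$. Apart from finitely many points, this is the curve \eqref{W} for one of the two signs of $k$.
\end{proposition}
\begin{proof}
Each of the first two conditions says that $\cG(s)$ has eigenvalues $\alpha_1(\la^{\pm1})$. We have
\[
\operatorname{tr}\cG=\frac{y_p^{2N}+\la_p^2x_p^{2N}-(1+\la_p^2)s}{y_p^{2N}},\qquad
\det\cG=\frac{\la_p^2(x_p^Ny_p^N-s)^2}{y_p^{4N}} .
\]
By \eqref{Wk}, the sum and product of $\alpha_1(\la^{\pm1})$ are the same expressions with $y_p^N,x_p^N$ replaced by $(1-k'\la_p)/k$ and $(1-k'\la_p^{-1})/k$. The determinants agree exactly when the displayed equations hold with $\epsilon^4=1$. The traces then agree exactly when $(\epsilon^2-1)(1+\la_p^2)=0$.
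\end{proof}

The case $L=1$ alone tests only the trace, which does not detect separate sign changes of $x_p^N$ and $y_p^N$.

From now on $p\in\gW^\circ$. The M\"obius transformation
\[
r(\la)=\frac{1-\la_p\la}{\la-\la_p}
\]
satisfies $r(\la^{-1})=r(\la)^{-1}$, $r(\pm1)=\pm1$ and $\alpha_1(\la)/\alpha_1(\la^{-1})=r(\la)^2$. Define $\la_n,s_n\in\PZ^1$ by
\begin{equation}\label{nodes}
r(\la_n)=e^{\pi{\rm i}n/L},\qquad s_n=s(\la_n)\qquad(1\le n\le L-1).
\end{equation}
We call the $s_n$ the \emph{nodes}. They are distinct, and they differ from $t_p^N$ and $s(\pm1)$.

Let $\cB(s)$ be the average of $B$. Since $k(y_p^N-\la_p^2x_p^N)=1-\la_p^2\ne0$, the formula for the powers of a $2\times2$ matrix gives
\begin{equation}\label{aB}
\alpha(\la)-\alpha(\la^{-1})={\rm const}\cdot(\la-\la^{-1})\,\cB(s),\qquad{\rm const}\ne0 .
\end{equation}
Thus $\cB$, regarded as a binary form of degree $L-1$, has the nodes as its simple zeros. At a finite node, $\cG$ has distinct non-zero eigenvalues with the same $L$th power. So $\cG(s_n)^L$ is the scalar $\alpha(\la_n)\ne0$. In particular $A(t)$ is invertible when $t^N=s_n$.

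A node is \emph{ordinary} if $s_n\ne0,\infty$, and $p$ is \emph{resonant} if some node is not ordinary. Evaluating $r$ at $0$ and $k'$ shows that $p$ is resonant exactly when
\[
\la_p^{2L}=1\quad\text{or}\quad(\la_px_p^N/y_p^N)^{2L}=1 .
\]
There are finitely many such $p$, and our theorems include them.

\section{The Functional Relations on the Hyperelliptic Curve}

The group generated by $M$ acts freely on $\cC$, with quotient $W_{k'}$. On the quotient, $U(t,\la)=(\om t,\la)$ and $\sigma(t,\la)=(t,\la^{-1})$. We express the normalization of $T$ used in \cite{B90,R04} by means of a line bundle.

For $0\le a,b<N$ put $p_{a,b}=(\om^{-a}x_p,\om^{-b}y_p)$, and set
\[
\cD=\sum_{a+b\ge N}p_{a,b}+\sum_{b\ge1,\ a+b<N}\sigma p_{a,b},\qquad
\mathcal P=\sum_{a+b\equiv0\ (N)}\sigma p_{a,b}.
\]
The two sums in $\cD$ bound the poles of the $\overline W_q(n)$ and of the $W_q(n)$ respectively, and $\deg\cD=N(N-1)$. Let $\mathcal I$ be the divisor of poles of $t$. Both $\mathcal P$ and $\mathcal I$ descend to $W_{k'}$, where we keep their names. Comparing orders at $p_{a,b}$, at $\sigma p_{a,b}$ and at infinity gives
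\begin{equation}\label{divs}
\begin{gathered}
\dv\eta=L(\cD-M^*\cD),\qquad\dv\varphi=L(\cD-U^*\cD+2\mathcal P-\mathcal I),\\
\dv\kappa=L\big(\cD+\sigma^*\cD-(N-1)\mathcal I\big).
\end{gathered}
\end{equation}
By \eqref{TM}, all matrix entries and eigenvalues of $T$ on $\cV_\chi$ lie in the space
\[
\cE_\chi=\{f\text{ meromorphic on }\cC:\ \dv f\ge-L\cD,\ \ f(Mq)=\chi^{-1}\eta(q)f(q)\}.
\]
Equation \eqref{W} gives $\prod_j\eta(M^jq)=1$. Hence $\cE_\chi$ is the space of sections of a line bundle of degree $(N-1)L$ on $W_{k'}$. This degree exceeds the canonical degree $2N-4$, so
\begin{equation}\label{dim}
\dim\cE_\chi=(N-1)(L-1)+1,
\end{equation}
and the spaces $\cE_\chi$ form a holomorphic vector bundle as $p$ varies. For $f\neq0$ we write $(f)$ for the zero divisor of the section on $W_{k'}$. Its pullback to $\cC$ is $\dv f+L\cD$.

A \emph{solution} is a pair $(\Lambda,f)$, with $\Lambda$ a polynomial of degree at most $L$ and $0\ne f\in\cE_\chi$, such that for some constant $\gamma\ne0$
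\begin{align}
\Lambda(t)f(Uq)&=\varphi(q)f(q)+\chi z(\om t)\varphi(Uq)^{-1}f(U^2q),\label{s1}\\
\kappa(q)f(q)f(\sigma q)&=\gamma\Lambda^{(N)}(t).\label{s2}
\end{align}
Since $f$ determines $\Lambda$, we also call $f$ a solution over $\Lambda$. Every eigenvalue of $(\tau^{(2)},T)$ on $\cV_\chi$ is a solution, and then $\gamma^{-1}$ is the eigenvalue of $S$.

For any $0\ne f\in\cE_\chi$ put
\[
R=\varphi(q)\frac{f(q)}{f(Uq)},\qquad P=\kappa(q)f(q)f(\sigma q).
\]
The definitions of $\eta,\varphi,\kappa$ give
\begin{equation}\label{ids}
\begin{gathered}
\varphi(Mq)\eta(q)=\varphi(q)\eta(Uq),\qquad\kappa(Mq)\eta(q)=\kappa(q)\eta(\sigma Mq),\\
\varphi(q)\varphi(\sigma q)\kappa(Uq)=z(t)\kappa(q)\eta(\sigma Uq).
\end{gathered}
\end{equation}
By the first two identities, $R$ and $P$ are functions on $W_{k'}$. By \eqref{divs},
\begin{equation}\label{divRP}
\dv R=(f)-U^*(f)+2L\mathcal P-L\mathcal I,\qquad\dv P=(f)+\sigma^*(f)-(N-1)L\mathcal I .
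\end{equation}
In particular $P$ is a polynomial in $t$. For a function on $W_{k'}$, a superscript $\pm$ will denote its value at $(t,\la^{\pm1})$. The third identity in \eqref{ids} and the identity $\prod_j\varphi(U^jq)=\alpha(\la)$ give
\begin{equation}\label{RR}
R^+(t)R^-(t)=\chi z(t)\frac{P(t)}{P(\om t)},\qquad\prod_{j=0}^{N-1}R^\pm(\om^jt)=\alpha(\la^{\pm1}).
\end{equation}

We need the values of $R$ over $t=0,\infty$. If $\nu$ is the multiplicity of $(f)$ at the point in question, then
\begin{equation}\label{ends}
\begin{aligned}
R&=\om^{-\nu}&&\text{at }\la=k',&\qquad R&=\chi z(0)\om^{-\nu}&&\text{at }\la=1/k',\\
t^{-L}R&=d_\infty\om^{\nu}&&\text{at }\la=0,&t^{-L}R&=\chi a_\infty\om^{\nu}&&\text{at }\la=\infty .
\end{aligned}
\end{equation}
The left column follows by expanding at the fixed points $x=0$ and $x=\infty$ of $U$. The right column then follows from \eqref{RR}.

For $j=1,2$ put $\Gamma_j=P(\om^jt)\prod_{i=0}^{j-1}R(\om^it,\la)$. By \eqref{divRP},
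\begin{equation}\label{divG}
\dv\Gamma_j\ge(f)+(\sigma U^j)^*(f)-(N-1+j)L\mathcal I .
\end{equation}
Therefore
\[
\Gamma_j^+-\Gamma_j^-=(\la-\la^{-1})\Delta_j(t)
\]
with polynomials $\Delta_j$, and $\deg\Delta_1\le N(L-1)$. We have $\Delta_1\ne0$, because $R^+\ne R^-$ by the second formula in \eqref{RR}.

\begin{lemma}\label{lem:wr}
Let $0\ne f\in\cE_\chi$.
\begin{enumerate}
\item[(i)] If \eqref{s1} holds, then $\Lambda$ satisfies the fusion relation, and $R$ is determined by $\Lambda$.
\item[(ii)] $f$ is a solution if and only if $\Delta_1$ is a constant multiple of $\cB(t^N)$ and divides $\Delta_2$.
\item[(iii)] For a solution, the multiplicities of $(f)$ at the two points over $t=0$ have sum at most $N$, and they vanish unless $0$ is a node. The same holds at $t=\infty$. If $p$ is non-resonant, then $\Lambda$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Equation \eqref{s1} is equivalent to
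\begin{equation}\label{ric}
\Lambda(t)=R^\pm(t)+\chi z(\om t)/R^\pm(\om t).
\end{equation}
By \eqref{rec}, with the factors ordered from left to right,
\[
\Phi(t):=\prod_{j=0}^{N-1}\begin{pmatrix}\Lambda(\om^jt)&-\chi z(\om^{j+1}t)\\1&0\end{pmatrix}
=\begin{pmatrix}\Lambda^{(N+1)}(t)&-\chi z(t)\Lambda^{(N)}(t)\\ \Lambda^{(N)}(\om t)&-\chi z(t)\Lambda^{(N-1)}(\om t)\end{pmatrix}.
\]
By \eqref{ric} and \eqref{RR}, $(R^\pm(t),1)^{\rm t}$ is an eigenvector of $\Phi(t)$ with eigenvalue $\alpha(\la^{\pm1})$. Taking the trace gives the fusion relation. The second row gives
\begin{equation}\label{RL}
\Lambda^{(N)}(\om t)R^\pm(t)=\alpha(\la^{\pm1})+\chi z(t)\Lambda^{(N-1)}(\om t).
\end{equation}
The two right sides differ, so $\Lambda^{(N)}\ne0$ and $R$ is determined.

(ii) Under \eqref{s1}, equations \eqref{RL} and \eqref{ric} give
\begin{equation}\label{wron}
\Gamma_1^+-\Gamma_1^-=\frac{P(\om t)}{\Lambda^{(N)}(\om t)}\big(\alpha(\la)-\alpha(\la^{-1})\big),\qquad\Delta_2(t)=\Lambda(t)\Delta_1(\om t).
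\end{equation}
With \eqref{aB}, this proves necessity. Conversely, by \eqref{RR} the right side of \eqref{ric} equals
\[
\big(\Gamma_1^\pm(t)+\Gamma_1^\mp(\om t)\big)/P(\om t).
\]
If $\Delta_1(\om t)=\Delta_1(t)$, this is independent of the sign, so it defines a rational function $\Lambda(t)$. The derivation of \eqref{wron} applies to it. The second formula shows that $\Lambda$ is a polynomial, and \eqref{ends} bounds its degree by $L$. The first formula gives \eqref{s2}.

(iii) By \eqref{divG}, the sum of the two multiplicities is at most the order of vanishing of $\Delta_1$, regarded as a binary form of degree $N(L-1)$. By (ii) this order is $N$ at a node and $0$ otherwise. The last assertion follows from \eqref{ends} and \eqref{ric}.
\end{proof}

We say that $f$ has a \emph{string} at $\la_0\in\PZ^1$ if $(f)$ contains the whole fibre of $\la:W_{k'}\to\PZ^1$ over $\la_0$, with multiplicities. This is the analogue of a complete $N$-string of the six-vertex model \cite{FM}.

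\begin{lemma}\label{lem:flip}
Let $(\Lambda,f)$ be a solution with $c$ strings.
\begin{enumerate}
\item[(i)] The strings lie among the points $\la_n^{\pm1}$, with at most one for each $n$.
\item[(ii)] The elements of $\cE_\chi$ satisfying \eqref{s1} with this $\Lambda$ are the functions $F(\la)f$, where $F$ is rational and its only poles are simple poles at strings of $f$.
\item[(iii)] Up to scalars there are exactly $2^c$ solutions over $\Lambda$. They are obtained by choosing a set of strings and, for each chosen string $\la_0$, multiplying $f$ by
\begin{equation}\label{flip}
\frac{r(\la)-r(\la_0)^{-1}}{r(\la)-r(\la_0)} .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(f)$ contains a sum of fibres of $\la$, repetitions allowed. For each of them, $(\sigma U)^*(f)$ contains the fibre over the inverse point, and the two together form a fibre of $s$. By \eqref{divG}, the binary form $\Delta_1$ is divisible by the product of the corresponding linear forms in $t^N$. Since $\cB$ has simple zeros, (i) follows, and no fibre occurs twice.

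By Lemma \ref{lem:wr}(i), the ratio of two non-zero elements satisfying \eqref{s1} is invariant under $U$. It is also invariant under $M$, so it is a rational function of $\la$. Such a factor preserves \eqref{s1}, and (ii) expresses that $(Ff)$ is effective.

Finally, $Ff$ satisfies \eqref{s2} exactly when $F(\la)F(\la^{-1})$ is a non-zero constant. By (i), this means that the zeros of $F$ are the inverses of its poles, which gives (iii).
\end{proof}

We call multiplication by \eqref{flip} a \emph{flip}. It moves a string from $\la_0$ to $\la_0^{-1}$, preserves $f(p)$, and multiplies $\gamma$ by $r(\la_0)^{-2}$. So in a given sector the number $c=c(\Lambda)$ depends only on $\Lambda$.

For each $p$ there are finitely many solutions up to scalars. Indeed, the fusion relation consists of $L+1$ equations of degree $N$ in the $L+1$ coefficients of $\Lambda$. Their leading forms are the coefficients of $\prod_j\Lambda(\om^jt)$, which vanish simultaneously only for $\Lambda=0$. So there are finitely many $\Lambda$ (compare \cite{LLB}), and Lemma \ref{lem:flip} applies to each.

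At an ordinary node, choose $q_n\in\cC$ over $\la_n$. Put $\psi_j(q)=f(U^jq)/\prod_{i=0}^{j-1}\varphi(U^iq)$. By \eqref{ids}, $\Gamma_1=\chi z(t)\kappa(q)\psi_0(q)\psi_1(\sigma q)$, and $z\kappa$ does not vanish at $q_n$. For a solution, the sequences $\psi_j(q_n)$ and $\psi_j(\sigma q_n)$ obey the same three-term recursion by \eqref{s1}. Their Wronskian vanishes by Lemma \ref{lem:wr}(ii). Hence every solution satisfies
\begin{equation}\label{rank}
\operatorname{rank}\begin{pmatrix}\psi_0(q_n)&\cdots&\psi_{N-1}(q_n)\\ \psi_0(\sigma q_n)&\cdots&\psi_{N-1}(\sigma q_n)\end{pmatrix}\le1 .
\end{equation}
The values of $P$ at the $N$th roots of $s_n$ are non-zero multiples of the products $\psi_j(q_n)\psi_j(\sigma q_n)$. By \eqref{rank}, they all vanish exactly when one row vanishes. So at an ordinary node,
\begin{equation}\label{crit}
f\text{ has a string at }\la_n\text{ or }\la_n^{-1}\iff t^N-s_n\text{ divides }\Lambda^{(N)}(t).
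\end{equation}

\section{Separation of Variables for the Homogeneous Chain}

For non-resonant $p$, the construction below is that of \cite{Sk,GIPS}. At a resonant $p$ a separated variable becomes nilpotent. We therefore work over the ring
\[
\cO=\CZ[\ep,\ep']/(\ep^N,\ep'^N),
\]
where $\ep$ is omitted unless $0$ is a node, and $\ep'$ is omitted unless $\infty$ is a node. A \emph{$B$-covector} is a linear surjection $w:\cV\to\cO$ such that
\begin{equation}\label{cov}
wB(t)=b(t)w,\qquad b(t)=\beta\prod_{n=1}^{L-1}\ell_n(t),\qquad\beta\in\CZ^* .
\end{equation}
Here $\ell_n=t-t_n$ with $t_n^N=s_n$ at an ordinary node, $\ell_n=t-\ep$ at the node $0$, and $\ell_n=1-\ep't$ at the node $\infty$.

By \eqref{AB} and the invertibility of $A(t_n)$, the map $wA(t_n)$ is a $B$-covector with $t_n$ replaced by $\om^{-1}t_n$. Likewise $wX$ is one with $\beta$ replaced by $\om^{-1}\beta$. Let $j=(j_n)$ run over integer vectors indexed by the ordinary nodes, with unit vectors $e_n$. Since the $A(t)$ commute, the rules
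\[
w_0=w,\qquad w_{j-e_n}=w_jA(\om^{j_n}t_n)
\]
define $B$-covectors $w_j$ with roots $\om^{j_n}t_n$. The average of $A$ and \eqref{qdet} give
\begin{equation}\label{three}
w_{j-Ne_n}=\alpha(\la_n)w_j,\qquad w_j\tau^{(2)}(\om^{j_n}t_n)=w_{j-e_n}+z(\om^{j_n+1}t_n)\,w_{j+e_n}X .
\end{equation}

\begin{lemma}\label{lem:sov}
For every $p\in\gW^\circ$ a $B$-covector exists. For any $B$-covector $w$, the maps $w_jX^i$ with $0\le j_n,i<N$ identify $\cV$ with a direct sum of copies of $\cO$. Every linear map $w':\cV\to\cO$ with $w'B(t)=b(t)w'$ lies in $\cO w$.
\end{lemma}
\begin{proof}
On a generalized eigenspace $\cV'$ of the $B(t)$, their coefficients generate a local Artinian algebra. Since the nodes are distinct, Hensel's lemma factors the binary form $B(t)$ over this algebra as in \eqref{cov}, with operators in place of $\beta,t_n,\ep,\ep'$. Take the average and use the uniqueness of the factorization. This gives $t_n^N=s_n$ and $\ep^N=\ep'^N=0$, and shows that $\beta^N$ is a non-zero scalar. Hence $\beta$ and the $t_n$ are scalars, and $\cV'$ is an $\cO$-module.

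Let $B_0$ and $B_\infty$ be the coefficients of $t^0$ and $t^{L-1}$ in $B(t)$. The lowest and highest coefficients of $t$ in \eqref{AB} give, by induction on $i$ and $l$,
\begin{multline*}
A(t)B_0^iB_\infty^l-\om^{-i}B_0^iB_\infty^lA(t)\\
=B(t)\big[(1-\om^{-i})B_0^{i-1}B_\infty^l-\om^{-i}(1-\om^{-l})\,a_\infty t\,B_0^iB_\infty^{l-1}X\big].
\end{multline*}
Suppose that $B_0^iB_\infty^l=0$ with $0\le i,l<N$ and $i+l$ minimal. As $B(t)$ is invertible for generic $t$, both terms in the bracket vanish. This contradicts minimality. Thus $B_0^{N-1}B_\infty^{N-1}\ne0$.

On $\cV'$, the operator $B_0$ is a unit times $\ep$, or a unit if $\ep$ is absent. The same holds for $B_\infty$ and $\ep'$. So the socle of $\cO$ acts non-trivially on some $\cV'$, which then contains a copy of $\cO$. The ring $\cO$ is self-injective, so this copy is a direct summand. Projection onto it is a $B$-covector.

The maps $w_jX^i$ are surjective, and they are supported on pairwise different generalized eigenspaces. Together they map $\cV$ onto a space of dimension $N^L$, so they give an isomorphism. Thus $w$ identifies its generalized eigenspace with $\cO$. A map $w'$ as in the statement induces an endomorphism of $\cO$ that commutes with the coefficients of $b(t)$. These coefficients generate $\cO$, so $w'\in\cO w$.
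\end{proof}

For non-resonant $p$, the next statement is essentially in \cite{GIPS}.

\begin{proposition}\label{prop:tau}
For $p\in\gW^\circ$, every admissible $\Lambda$ satisfying the fusion relation is an eigenvalue of $\tau^{(2)}$ on $\cV_\chi$.
\end{proposition}
\begin{proof}
Let $p$ be non-resonant. We have $\det\Phi(t)=\alpha(\la)\alpha(\la^{-1})$, so the fusion relation makes $\alpha(\la_n)$ an eigenvalue of $\Phi(t_n)$. Hence there is a non-zero sequence $u^{(n)}$ with
\[
u_{i-N}=\alpha(\la_n)u_i,\qquad\Lambda(\om^it_n)u_i=u_{i-1}+\chi z(\om^{i+1}t_n)u_{i+1}.
\]
By Lemma \ref{lem:sov}, the equations $w_j\Psi=\prod_nu^{(n)}_{j_n}$ define a non-zero $\Psi\in\cV_\chi$. By admissibility, the polynomial $w_j(\tau^{(2)}(t)-\Lambda(t))\Psi$ has degree less than $L$ and vanishes at $0$. By \eqref{three} it has $L-1$ further zeros, so it is zero.

Now let $p$ vary near a resonant point $p_0$. The lowest and highest coefficients of the fusion relation hold for all admissible $\Lambda$, since they involve only the prescribed coefficients and hold for an eigenvalue. This leaves $L-1$ equations on the $L$-dimensional space of pairs $(p,\Lambda)$. Every component of their zero set has positive dimension, while the fibre over $p_0$ is finite. So each point of that fibre is a limit of points with $p$ non-resonant. A limit of eigenvalues is an eigenvalue.
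\end{proof}

\section{Completeness of the Functional Relations}

When a solution has strings, $\Lambda$ does not determine $f$, and we must show that all its flips occur. We first show that strings are absent for most $p$, by looking near the superintegrable point.

\begin{proposition}\label{prop:gen}
For all but finitely many $p\in\gW^\circ$, no solution has a string, and every solution $f$ is proportional to an eigenvalue of $T$.
\end{proposition}
\begin{proof}
Let $p$ be non-resonant and let $(\Lambda,f)$ be a solution. By Lemma \ref{lem:wr} and Proposition \ref{prop:tau}, $\Lambda$ is an eigenvalue. If $f$ has a string, then by \eqref{crit} some $t^N-s_n$ divides $\det\tau^{(N)}(t)$. This is an algebraic condition on $p$. As $\gW$ is an irreducible curve, it suffices to show that the condition fails on a non-empty open set.

Take $p_*=(x_*,x_*,1)$ with $kx_*^N=1-k'$. The weights with $0\le n<N$ are regular near $(p,q)=(p_*,p_*)$. At that point $T(q)=T(\sigma q)=1$ and $\kappa=N^L$, so \eqref{TT} gives
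\[
\tau^{(N)}(x_*^2)=N^LS\qquad(p=p_*).
\]
Thus $\tau^{(N)}(t)$ is invertible for $(p,t)$ near $(p_*,x_*^2)$. As $p\to p_*$,
\[
\la_n=\frac{1+e^{\pi{\rm i}n/L}\la_p}{\la_p+e^{\pi{\rm i}n/L}}\longrightarrow1,\qquad s_n\longrightarrow s(1)=x_*^{2N}.
\]
So each $t^N-s_n$ has a root tending to $x_*^2$, and the divisibility fails for $p\neq p_*$ close to $p_*$.

If $f$ has no string, it is the only solution over $\Lambda$ up to a scalar. The $T(q)$ have a common eigenvector in the eigenspace of $\Lambda$, and its eigenvalue is a solution over $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $p\in\gW^\circ$ and $\chi^N=1$.
\begin{enumerate}
\item[(i)] Every solution $(\Lambda,f)$ with $\Lambda$ admissible has $f(p)\ne0$. These solutions, normalized by $f(p)=1$, are exactly the eigenvalues of $(\tau^{(2)},T)$ on $\cV_\chi$.
\item[(ii)] If $p$ is non-resonant, a non-zero $f\in\cE_\chi$ is proportional to an eigenvalue of $T$ if and only if it satisfies \eqref{rank} for $n=1,\dots,L-1$.
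\end{enumerate}
\end{theorem}
\begin{proof}
Fix $p_0\in\gW^\circ$. Let $p$ vary in a disc about $p_0$, so small that every $p\ne p_0$ is non-resonant and satisfies Proposition \ref{prop:gen}. We first put \eqref{rank} in a form that extends to resonant points.

Fix $n$ and a small disc $\Omega$ about $s_n(p_0)$. If $s_n(p_0)=\infty$, read $1/t,1/s,\om^{-1}$ for $t,s,\om$ in this paragraph and the next. Over the set $\{t^N\in\Omega\}$, the curve $W_{k'}$ has two sheets. On them choose a generator $e$ of the line bundle, holomorphic in $p$. Form $R$ with $e$ in place of $f$, and put $\rho=R^+/R^-$. This is a unit with $\prod_j\rho(\om^jt)=\alpha(\la)/\alpha(\la^{-1})$. We may assume that $\rho$ depends only on $s$. To see this, let $\rho_0(s)$ be an $N$th root of that product, with $\rho_0(0)=\rho(0)$ if $0\in\Omega$, and put $\delta=\rho/\rho_0$. It suffices to multiply $e$ on the $+$ sheet by a unit $v$ with $v(\om t)=\delta(t)v(t)$. If $0\notin\Omega$, the domain consists of $N$ discs permuted cyclically, and $v$ clearly exists. Otherwise take $v^{-1}=\sum_{j=0}^{N-1}\prod_{i<j}\delta(\om^it)$, which equals $N$ at $t=0$.

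Now $\rho(s_n)=\om^m$ with $0\le m<N$ independent of $p$. Write $f=h_\pm(t)e$ on the two sheets. Then
\begin{equation}\label{local}
\Gamma_j^+-\Gamma_j^-={\rm unit}\cdot\big[\rho^jh_+(t)h_-(\om^jt)-h_-(t)h_+(\om^jt)\big],
\end{equation}
where at infinity the left side is first divided by its allowed pole in \eqref{divG}. Reduce $h_\pm$ modulo $t^N-s_n$, obtaining two vectors in $\CZ^N$. Let $\Sigma_n\subset\CZ^{2N+1}$ be the closure of
\[
\{(h_+,h_-,s):\ s\ne0,\ \ h_+\text{ and }t^mh_-\text{ are linearly dependent modulo }t^N-s\}.
\]
It is irreducible of codimension $N-1$. It is stable under separate scalings of $h_+$ and $h_-$, and it contains all points with $h_+=0$ or $h_-=0$. On $\Sigma_n$, the bracket in \eqref{local} vanishes modulo $t^N-s_n$. At an ordinary node, membership in $\Sigma_n$ is the condition \eqref{rank}.

Let $\cZ$ be the analytic set of pairs $(p,[f])$, with $[f]\in\PZ(\cE_\chi)$, such that $(h_+,h_-,s_n)\in\Sigma_n$ for every $n$. By \eqref{local} and Lemma \ref{lem:wr}(ii), every point of $\cZ$ is a solution. So $\cZ$ has finite fibres over the disc. By \eqref{dim}, its dimension at each of its points is at least
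\[
1+(N-1)(L-1)-(L-1)(N-1)=1 .
\]
Hence each point of $\cZ$ over $p_0$ is a limit of points with $p\ne p_0$. These are classes of eigenvalues by Proposition \ref{prop:gen}. Eigenvalues are locally bounded and satisfy $f(p)=1$, so the limit is also the class of an eigenvalue.

Conversely, for $p\ne p_0$ every eigenvalue lies in $\cZ$, by \eqref{rank}. The joint spectrum of commuting matrices depends continuously on them, and $\cZ$ is closed. So the same holds at $p_0$. The fibre of $\cZ$ over $p_0$ is therefore the spectrum, and (ii) follows.

This fibre is stable under flips. At the node of the flipped string, one of $h_\pm$ is zero modulo $t^N-s_n$ after the flip. At any other node, the flip multiplies the reductions of $h_\pm$ by non-zero constants.

Finally, let $(\Lambda,f)$ be a solution at $p_0$ with $\Lambda$ admissible. By Proposition \ref{prop:tau}, $\Lambda$ is an eigenvalue, so some eigenvalue of $T$ is a solution over $\Lambda$. By Lemma \ref{lem:flip}, $f$ is obtained from it by flips and a scaling. Hence $f$ is proportional to an eigenvalue, which proves (i).
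\end{proof}

\section{Multiplicities of $T$- and $\tau^{(2)}$-eigenvalues}

At a node, the second-order equation \eqref{three} can have two independent solutions. The first-order relation \eqref{first} selects one of them.

\begin{theorem}\label{thm:simple}
For every $p\in\gW^\circ$, each eigenspace of the family $T(q)$ has dimension one. The $T(q)$ generate a maximal commutative subalgebra of $\operatorname{End}\cV$, of dimension $N^L$.
\end{theorem}
\begin{proof}
Let $K$ be the eigenspace with eigenvalue $f$. By \eqref{TM} and \eqref{tT}, $X$ and $\tau^{(2)}$ act on $K$ by scalars $\chi$ and $\Lambda$. For $\Psi\in K$, Lemma \ref{lem:first} reads
\begin{equation}\label{key}
f(Uq)A(t)\Psi-\varphi(q)f(q)\Psi=\om x\,B(t)T(Uq)Z_1^{-1}\Psi .
\end{equation}

By Lemma \ref{lem:flip}(i), $f$ does not vanish on both fibres over an ordinary node. We can therefore choose the $B$-covector $w$ so that, for each ordinary node, $f(Uq)\ne0$ at some $q$ with $t_q=t_n$. Suppose that $w_j\Psi=0$ and $j_n=0$. Applying $w_j$ to \eqref{key} at that $q$ gives $w_{j-e_n}\Psi=0$. Then \eqref{three} gives $w_{j+ie_n}\Psi=0$ for all $i$. Treating the nodes in turn, we find that $w\Psi=0$ implies $\Psi=0$. So $w$ embeds $K$ in $\cO$. This proves $\dim K=1$ for non-resonant $p$, where $\cO=\CZ$.

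Suppose that $0$ is a node, and let $\theta$ be the automorphism $\ep\mapsto\om^{-1}\ep$ of $\cO$. Apply $w$ to \eqref{AB} and \eqref{DB}, put $t'=\ep$, and cancel the non-zero-divisor $t-\ep$. The last part of Lemma \ref{lem:sov} then gives
\[
wA(\ep)=a\,\theta w,\qquad wD(\ep)=d\,\theta^{-1}wX,\qquad a\equiv1,\quad d\equiv z(0)\pmod\ep,
\]
with $a,d\in\cO$. Let $\nu_+$ and $\nu_-$ be the multiplicities of $(f)$ at $\la=k'$ and $\la=1/k'$. At these points $t$ is a local coordinate and all terms of \eqref{key} are holomorphic. Apply $w$ to their Taylor series and put $t=\ep$. Together with the eigenvalue equation for $\tau^{(2)}$, this shows that $g=w\Psi$ satisfies
\begin{equation}\label{eps}
\ep^{\nu_\pm}\big(a\,\theta g-R^\pm(\ep)g\big)=0,\qquad\Lambda(\ep)g=a\,\theta g+\chi d\,\theta^{-1}g .
\end{equation}

We claim that all non-zero solutions $g\in\cO$ of \eqref{eps} have the same order $i$ in $\ep$. Note that $0\le i<N$. If $\nu_+=0$ or $\nu_-=0$, the corresponding first equation gives $\om^{-i}=R^\pm(0)$, which fixes $i$. Otherwise $0<\nu_+<N$ by Lemma \ref{lem:wr}(iii). In this case $i\ne0$, since $i=0$ would give $1=R^+(0)=\om^{-\nu_+}$. The lowest term of the second equation is
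\[
(\om^i-1)\big(\chi z(0)-\om^{-i}\big)=0 .
\]
So $\om^{-i}=\chi z(0)$, which again fixes $i$.

If $\infty$ is a node, let $\theta'$ be the automorphism $\ep'\mapsto\om\ep'$. A tilde will denote division by $t^L$ followed by the substitution $t^{-1}=\ep'$. The same argument gives $w\widetilde A=a'\theta'wX$ and $w\widetilde D=d'\theta'^{-1}w$, with $a'\equiv a_\infty$ and $d'\equiv d_\infty$ modulo $\ep'$. Since $\deg B\le L-1$ and $x/t=1/y$ is holomorphic over $t=\infty$, we may divide \eqref{key} by $t^L$. We obtain
\[
\ep'^{\,\nu}\big(\chi a'\theta'g-\widetilde Rg\big)=0\quad(\text{at }\la=0,\infty),\qquad\widetilde\Lambda g=\chi a'\theta'g+d'\theta'^{-1}g .
\]
By \eqref{ends}, these equations fix the order $i'$ of $g$ in $\ep'$ as before, with $\la=\infty$ in the role of $\la=k'$.

If only one of $\ep,\ep'$ is present, all non-zero elements of $wK$ have the same order, so $\dim K=1$. If both are present, the equations \eqref{eps} are linear over $\CZ[\ep']$. For $0\ne g\in wK$, the element $\ep'^{\,N-1-i'}g$ is then a non-zero solution of \eqref{eps}, so its order in $\ep$ is $i$. Hence the coefficient of $\ep^i\ep'^{\,i'}$ in every such $g$ is non-zero, and again $\dim K=1$.

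Since all eigenspaces have dimension one, Nakayama's lemma shows that $\cV^*$ is a cyclic module over the algebra generated by the $T(q)$. A faithful cyclic module over a commutative algebra is the regular module. This proves the last assertion.
\end{proof}

\noindent{\bf Remark.} For non-resonant $p$ the proof also gives the eigenvector. Choose $q_n$ over $t_n$, on either sheet, so that the sequence $\psi_j(q_n)$ is not zero. Then $w_j\Psi=\prod_n\psi_{j_n+1}(q_n)$ for $0\le j_n<N$, up to a common scalar.

\medskip
We can now compute the degeneracy of $\tau^{(2)}$.

\begin{theorem}\label{thm:deg}
Let $p\in\gW^\circ$, and let $\Lambda$ be an eigenvalue of $\tau^{(2)}$ on $\cV_\chi$. Its eigenspace has dimension $2^{c(\Lambda)}$. It has a basis of $T$-eigenvectors, one for each normalized solution over $\Lambda$. Flipping a string at $\la_n^{\pm1}$ multiplies the eigenvalue of $S$ by $e^{\pm2\pi{\rm i}n/L}$. For non-resonant $p$,
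\[
c(\Lambda)=\#\{n:\ t^N-s_n\text{ divides }\Lambda^{(N)}(t)\}.
\]
\end{theorem}
\begin{proof}
By Theorems \ref{thm:complete} and \ref{thm:simple} and Lemma \ref{lem:flip}, the eigenspace contains exactly $2^{c(\Lambda)}$ eigenvectors of $T$ up to scalars, with distinct eigenvalues. We show that they span it.

Let $K_f$ be a generalized eigenspace of $T$ inside the eigenspace of $\Lambda$. The matrix entries of $T$ on $K_f$ satisfy \eqref{s1}. By Lemma \ref{lem:flip}(ii), $T(q)=f(q)F(\la)$ on $K_f$, where the matrix $F$ has poles only at strings of $f$. As $F$ is unipotent, $F^{-1}$ has no other poles. By \eqref{TT} and \eqref{s2}, $F(\la)F(\la^{-1})$ is constant. The inverse of a string is not a string, so $F$ is regular at the strings as well. Thus $F$ is constant, and $T(p)=1$ gives $F=1$.

The statement about $S$ follows from the effect of a flip on $\gamma$. The formula for $c(\Lambda)$ is \eqref{crit}.
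\end{proof}

\begin{theorem}\label{thm:generic}
Fix $N$, $L$ and $k'$.
\begin{enumerate}
\item[(i)] For all but finitely many $p\in\gW$, every eigenspace of $\tau^{(2)}$ in every $\cV_\chi$ has dimension one.
\item[(ii)] If $k'$ is real and $p\in\gW^\circ$ has $|\mu_p|=1$, then $T$ has $N^L$ distinct eigenvalues. So each sector has exactly $N^{L-1}$ normalized solutions with admissible $\Lambda$.
\item[(iii)] If $k'$ is real, then for all but finitely many $p\in\gW$, $\tau^{(2)}$ has $N^{L-1}$ distinct eigenvalues in each sector.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Proposition \ref{prop:gen} and Theorem \ref{thm:deg}.

In (ii), equation \eqref{W} gives $|x_p|=|y_p|$. For $t\ne0$ put $t'=\bar t\,x_p^2/(\om\bar y_p^2)$. Taking the adjoint of each entry of $G(t)$ gives
\[
\frac{y_p^2}{\om x_p^2\mu_p^2}\,X^{-1}JG(t')J^{-1},
\]
with $J$ a numerical antidiagonal matrix (compare \cite[Sec.~2.2]{GN}). Hence $\tau^{(2)}(t)^\dagger=z(0)^{-1}X^{-1}\tau^{(2)}(t')$. So the family $\tau^{(2)}$ is normal, and therefore diagonalizable. Now apply Theorems \ref{thm:complete}--\ref{thm:deg}.

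For (iii), infinitely many $p$ have $|\mu_p|=1$, so one of them satisfies both (i) and (ii). There, some linear combination of the coefficients of $\tau^{(2)}$ has distinct eigenvalues on $\cV_\chi$. Its discriminant is a non-zero rational function on $\gW$.
\end{proof}

\noindent{\bf Remark.} The exceptional set in (i) can contain non-superintegrable points. Take $N=L=2$ and $\chi=-1$. The coefficient of $t$ in $\tau^{(2)}$ is then $2y_p^{-4}(y_p^2+x_p^2\mu_p^4)Z_1Z_2$, which vanishes for $\la_p=k'\pm{\rm i}k$. At these points $\tau^{(2)}$ is a scalar on the two-dimensional sector. The two $T$-eigenvectors have $S=1$ and $S=-1$, as Theorem \ref{thm:deg} requires.

\section{Concluding Remarks}

The functional relations single out the rapidity curve, and on $\gW^\circ$ they also determine all eigenvalues and the dimensions of all eigenspaces. For non-resonant $p$, the eigenvalue problem reduces to the $L-1$ conditions \eqref{rank} in a projective space of dimension $(N-1)(L-1)$. The variety of $2\times N$ matrices of rank at most one has codimension $N-1$ and degree $N$, which agrees with the count $N^{L-1}$ in Theorem \ref{thm:generic}(ii).

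For general complex parameters, Theorem \ref{thm:simple} does not exclude Jordan blocks. Our proofs do not cover the superintegrable points, where $\cB$ vanishes identically, the finitely many points with a zero or infinite coordinate, or the moduli $k'=0,\pm1$. It would be interesting to determine the finite exceptional set of Theorem \ref{thm:generic}(i) explicitly.

\end{document}
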